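\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmq}{Remark}

\title{Optimal Rates in the Inverse Problem for the\\ Growth-Fragmentation Equation with a General Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover the division rate $B$ of the growth-fragmentation equation from a measurement, with error $\eps$, of its asymptotic profile $N$. For general kernels, Doumic and Tine obtained an error $\eps^{1/2}$ on $BN$, under a coercivity condition and in a norm whose weight vanishes at the origin. We drop that condition and determine the optimal exponent of convergence in $L^2(x^p\ud x)$ for every $p\ge0$ and every integer smoothness $s\ge1$ of $BN$. The rate is $\eps^{s/(s+1)}$, with no weight at the origin, for all self-similar kernels, wherever the zeros of their Mellin symbol lie. The same holds for Lipschitz kernels that become self-similar at a H\"older rate for small sizes. For merely Lipschitz kernels, and for arbitrary kernels, the optimal exponents can be smaller, and we compute them. A single Tikhonov estimator reaches all these exponents.
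\end{abstract}

\noindent{\bf Keywords.} Growth-fragmentation equation; inverse problem; conditional stability; optimal rates.

\noindent{\bf MSC Classification.} 35Q92, 35R30, 45Q05, 47A52.

\section*{Introduction}

Consider individuals that grow at speed $cg(x)$ and split in two at rate $B(x)$, where $x$ is their size. If $\kappa(\cdot,y)$ is the law of the size of a daughter of a mother of size $y$, their density obeys
\[
\partial_t n+c\,\partial_x(gn)+Bn=2K(Bn),\qquad Ku:=\int_0^\infty\kappa(\cdot,y)u(y)\ud y .
\]
Under suitable conditions $n$ behaves for large times like a multiple of $e^{\lambda t}N(x)$ \cite{MMP,DG}, where
\begin{equation}\label{eig}
c(gN)'+(B+\lambda)N=2K(BN),\qquad gN(0)=0,\qquad N\ge0,\qquad \int_0^\infty N\ud x=1 .
\end{equation}
Perthame and Zubelli \cite{PZ} proposed to estimate $B$ from a measurement of $(\lambda,N)$. When $g$ and $\kappa$ are known, this means finding $c$ and $H=BN$ such that
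\begin{equation}\label{inv}
\cL H:=H-2KH=-c(gN)'-\lambda N .
\end{equation}
One has both to differentiate noisy data and to invert the nonlocal operator $\cL$.

Division into two equal halves was treated in \cite{PZ,DPZ}, and in a statistical setting in \cite{DHRR}. Doumic and Tine \cite{DT} considered general kernels. Their Theorems 2.1 and 2.2 give an error of order $\eps^{1/2}$ in $L^2(x^p\ud x)$ for a noise level $\eps$. They assume a condition that makes $2K$ a strict contraction of this space. Such a condition forces $p>3$, and they single out small sizes as a remaining difficulty. For self-similar kernels, Bourgeron, Doumic and Escobedo \cite{BDE} used the Mellin transform to obtain convergence in several weighted $L^2$ spaces at once. That approach divides by the Mellin symbol of $\cL$ along vertical lines, so it is sensitive to the zeros of the symbol. We refer to \cite{DH} for a survey.

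In this paper we find the best possible exponent $\theta$ for an error bound $\eps^\theta$ in $L^2(x^p\ud x)$, for all $p\geq 0$, when $H$ has $s$ derivatives in a weighted $L^2$ space. The answer depends on how the law of the ratio daughter/mother varies with the size $y$ of the mother.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
dependence on $y$ & optimal exponent & $s=1$, $p=0$\\ \hline
arbitrary & $\frac{s}{s+1}\min\big(\frac{2s+p}{2s+3},\frac{2s}{2s+1}\big)$ & $1/5$\\
Lipschitz in $\log y$ & $\min\big(\frac{2s+p}{2s+3},\frac{s}{s+1}\big)$ & $2/5$\\
the same, with a H\"older limit at $y=0$ & $\frac{s}{s+1}$ & $1/2$
\end{tabular}
\end{center}
The last class contains every self-similar kernel. No line of the table requires coercivity or a condition on a Mellin symbol. For completely arbitrary kernels we also obtain the full rate $\eps^{s/(s+1)}$ in $L^1(x^r\ud x)$ for $r>1$, and show that it fails for $r\le1$.

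Section \ref{s:op} contains the estimates for the operator $\cL$. In Section \ref{s:inv} we define the estimator and prove the upper bounds (Theorem \ref{th:main}). In Section \ref{s:opt} we prove the lower bounds (Theorems \ref{th:every} and \ref{th:worst}), by constructing pairs of solutions of \eqref{eig} that the data cannot separate.

\subsection*{Main notations and assumptions}

The kernel is a measurable family of probability measures $\kappa(\cdot,y)$ on $(0,y)$, invariant under $x\mapsto y-x$. Thus $Ku$ is in general a measure. We write $k_y$ for the image of $\kappa(\cdot,y)$ under $x\mapsto x/y$, and
\[
K^*\phi(y)=\int\phi(yz)\,k_y(\mathrm dz),\qquad \cL^*=I-2K^*,\qquad D_r=\sup_y\int z^r\,k_y(\mathrm dz).
\]
The kernel is \emph{self-similar} if $k_y$ does not depend on $y$. We always assume
\begin{equation}\label{A1}
D_2<1/2 .
\end{equation}
By symmetry $2z\,k_y(\mathrm dz)$ is a probability measure, so Jensen's inequality gives $D_r<1/2$ for all $r>1$.

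The other standing assumptions are those of \cite{DT}.
\begin{itemize}
\item The functions $g$ and $1/g$ are positive and locally bounded on $(0,\infty)$, and $x^{a}g$ is bounded near $0$ for some $a\ge0$.
\item The rate $B\ge0$ is locally integrable on $(0,\infty)$ and its support is a half-line. At infinity, $g$ and $B$ lie between two powers of $x$. Moreover $B/g\in L^1(0,1)$, and $xB/g\to\infty$ as $x\to\infty$.
\item For some $\gamma\ge0$, we have $\kappa((0,x],y)\le C(x/y)^\gamma$ and $x^\gamma/g\in L^2(0,1)$.
\end{itemize}
We call such a quadruple $(c,g,\kappa,B)$, with $c>0$, a \emph{model}. By \cite[Theorem 1]{DG}, Problem \eqref{eig} then has a unique solution $(\lambda,N)$, with $\lambda>0$ and $x^agN\in L^\infty$ for all $a\ge-\gamma$.

For $0\le\delta\le1$, we shall sometimes assume in addition that
\begin{equation}\tag{$\mathrm L_\delta$}
\|k_{y'}-k_y\|_{TV}\le A\int_y^{y'}\min(r,1)^\delta\,\frac{\mathrm dr}{r}\qquad(0<y<y'),
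\end{equation}
where $\|\mu\|_{TV}$ is the mass of $|\mu|$. The second line of the table is $(\mathrm L_0)$, and the third is $(\mathrm L_\delta)$ with $\delta>0$. For instance, $(\mathrm L_1)$ holds if $k_y=k(y,z)\ud z$ with $\int_0^1|\partial_yk(y,z)|\ud z\le A/(1+y)$.

We fix an integer $s\ge1$ and a real number $q>3$. On $\R_+$ we set
\[
L^2_p=L^2(x^p\ud x),\qquad L^2_w=L^2((1+x)^q\ud x),\qquad \|u\|_X^2=\sum_{j=0}^s\|u^{(j)}\|^2_{L^2_w},
\]
and $X$ is the corresponding Sobolev space, with no boundary condition at $0$. For every model, $N$ and $gN$ belong to $L^2_w$. Note that $L^2_w\subset L^1((1+x)^r\ud x)$ for $r<(q-1)/2$. We also set
\[
I_j=(2^j,2^{j+1}),\qquad \theta_*=\frac{s}{s+1},\qquad \vartheta=\frac{2s}{2s+1},\qquad
\theta_1(p)=\theta_*\min\Big(\frac{2s+p}{2s+3},\vartheta\Big).
\]

We use Hardy's inequalities
\[
\Big\|\int_x^\infty f\Big\|_{L^2_p}\le\frac2{p+1}\|f\|_{L^2_{p+2}}\quad(p>-1),\qquad \Big\|\frac1x\int_0^xf\Big\|_{L^2}\le2\|f\|_{L^2},
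\]
and the following classical interpolation inequalities. Here $I$ is a bounded interval, $0<\alpha\le|I|$, $V$ is any primitive of $v$, and $C=C(s)$:
\begin{align}
\alpha\|v'\|_{L^1(I)}&\le C\big(\|v\|_{L^1(I)}+\alpha^s\|v^{(s)}\|_{L^1(I)}\big),\label{I1}\\
\|v\|_{L^2(I)}&\le C\big(|I|^{-1/2}\|v\|_{L^1(I)}+\|v\|_{L^1(I)}^{\vartheta}\|v^{(s)}\|_{L^2(I)}^{1-\vartheta}\big),\label{I2}\\
\|v\|_{L^2(I)}&\le C\big(\alpha^{-1}\|V\|_{L^2(I)}+\alpha^s\|v^{(s)}\|_{L^2(I)}\big),\label{I3}\\
\|v\|_{L^2(0,2a)}&\le C\big(a^{-1/2}\|v\|_{L^1(a,2a)}+a^s\|v^{(s)}\|_{L^2(0,2a)}\big).\label{I4}
\end{align}

\section{Estimates for the fragmentation operator}\label{s:op}

Up to a constant factor, the reconstruction error will belong to the following set.

\begin{Def}
For $0<\eps\le1/2$, let $\cE(\eps)$ be the set of $u\in X$ with $\|u\|_X\le1$ such that
\[
\cL u=\eta'+\zeta\ \text{ in }\mathcal D'(0,\infty)\quad\text{for some $\eta,\zeta$ with}\quad \|\eta\|_{L^2_w}+\|\zeta\|_{L^2_w}\le\eps .
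\]
We put $\alpha=\eps^{1/(s+1)}$, so that $\alpha^s=\eps/\alpha=\eps^{\theta_*}$. For $u\in X$ we write
\[
W(x)=\int_x^\infty u,\qquad Y(x)=(\cL u)((x,\infty)).
\]
\end{Def}

\begin{lem}\label{l:weak}
Let $u\in\cE(\eps)$. Then $\|Y\|_{L^2_p}\le C\eps$ for $0\le p\le q-2$. Let $\phi$ be locally absolutely continuous on $[0,\infty)$, with $\phi(0)=0$ and $\int_0^x|\phi'|=O(x^r)$ at infinity for some $r<(q-1)/2$. Then
\begin{equation}\label{weak}
\int u\,\cL^*\phi=\int Y\phi'=\int(\zeta\phi-\eta\phi').
\end{equation}
\end{lem}

\begin{proof}
The function $Y+\eta-\int_x^\infty\zeta$ has zero derivative. It vanishes, because $\eta\in L^2$ and the other two terms tend to $0$ at infinity. Hardy's inequality gives the bound on $Y$, and Fubini's theorem gives \eqref{weak}.
\end{proof}

\subsection{Arbitrary kernels}

Our first estimate uses only positivity, the conservation of mass and \eqref{A1}. The test function in the proof is an adjoint form of the quasi-reversibility regularization of \cite{PZ,DT}.

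\begin{prop}\label{p:mass}
Let $q'=(q-3)/2$. For every $u\in\cE(\eps)$ and every $j\in\Z$,
\[
M_j:=\int_{I_j}x|u|\ud x\le C\eps^{\theta_*}(1+2^j)^{-q'},\qquad C=C(s,q,D_2).
\]
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_a^\infty(1+x)|f|\le C(1+a)^{-q'}\|f\|_{L^2_w}.
\end{equation}
In particular $S=\sup_j(1+2^j)^{q'}M_j$ is finite.

Let $j_0$ be the least integer with $2^{j_0}\ge\alpha$. Fix $j>j_0$ and $t\in(0,1]$, and set
\[
a=2^{j-1},\qquad \Psi(x)=(x-a)_+,\qquad \beta(x)=\frac{t\alpha x}{1+x}.
\]
Let $\phi$ vanish on $[0,a]$ and solve $\beta\phi'+\phi=\Psi\,\mathrm{sgn}\,u$ on $(a,\infty)$. Since $\Psi$ is nondecreasing, Duhamel's formula gives $|\phi|\le\Psi$. Hence $|\phi'|\le2(1+x)/(t\alpha)$. With these bounds we may apply \eqref{weak} to $\phi(x)\chi(x/R)$, where $\chi$ is a smooth cut-off, and let $R\to\infty$ in its first and last terms. We obtain
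\[
\int|u|\Psi=\int u\phi+\int\beta u\phi'=2\int uK^*\phi+\int(\zeta\phi-\eta\phi')-\int(\beta u)'\phi .
\]
Since $|K^*\phi|\le K^*\Psi$, it follows that
\begin{equation}\label{kato}
\int|u|\,\cL^*\Psi\le\int_a^\infty\Big(x|\zeta|+\frac{2(1+x)}{t\alpha}|\eta|+x|(\beta u)'|\Big)\ud x .
\end{equation}

To bound the left-hand side from below, put $\psi(x)=(1-a/x)_+$. Then
\[
\cL^*\Psi(y)=y\int\big(\psi(y)-\psi(yz)\big)\,2z\,k_y(\mathrm dz)\ge0 .
\]
For $y\in I_j=(2a,4a)$ we have $\psi(y)-\psi(yz)\ge(1-z)/4$. So the left-hand side of \eqref{kato} is at least $(1-2D_2)M_j/4$.

For $i\ge j_0$ we have $\alpha\le\min(2^i,1)$, and \eqref{I1} gives
\[
\int_{I_i}x|(\beta u)'|\le Ct\min(2^i,1)\Big(M_i+\alpha^s\int_{I_i}x|u^{(s)}|\Big).
\]
Moreover $\sum_{i\ge j-1}\min(2^i,1)(1+2^i)^{-q'}\le C(1+2^j)^{-q'}$. Inserting these bounds and \eqref{CS} in \eqref{kato}, we find
\[
(1+2^j)^{q'}M_j\le CtS+C\alpha^s/t\qquad(j>j_0).
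\]
For $j\le j_0$, inequality \eqref{I4} on $(0,2^{j_0+2})$ gives $M_j\le C(M_{j_0+1}+\alpha^s)$. Hence $S\le CtS+C\alpha^s/t$, with $C$ independent of $t$. We conclude by choosing $t$ so that $Ct\le1/2$.
\end{proof}

\subsection{Lipschitz kernels}

Under $(\mathrm L_0)$, the primitive $W$ is as small as the noise itself.

\begin{prop}\label{p:lip}
Assume $(\mathrm L_0)$ and let $1<b\le q-2$. For every $u\in\cE(\eps)$,
\[
\|W\|_{L^2_b}\le C\eps,\qquad \|u\one_{x>1}\|_{L^2_q}\le C\eps^{\theta_*},\qquad C=C(s,q,b,D_2,A).
\]
\end{prop}

The proof rests on the adjoint equation. We solve it by an iteration in two norms, in the manner of Lasota and Yorke \cite{LY}. We shall use the following observation twice: if $y\mapsto\mu_y$ is a continuous curve of measures that starts at $0$ and has length $l$ in total variation, then all the $|\mu_y|$ are dominated by one measure of mass at most $l$. To see this, take the increasing limit of $\sum_i|\mu_{y_{i+1}}-\mu_{y_i}|$ along dyadic subdivisions.

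\begin{lem}\label{l:adj}
Assume $(\mathrm L_0)$ and let $\tau>0$. Let $\phi_0(0)=0$, with $\phi_0'\in L^2$ vanishing outside $I_j$. There is a function $\phi$, zero on $[0,2^j]$, such that $\cL^*\phi=\phi_0$ and
\[
\|\phi'\|_{L^2(I_i)}\le C2^{(i-j)(\tau+1/2)}\|\phi_0'\|_{L^2}\qquad(i\ge j).
\]
If $\phi_0\in H^1_0(I_j)$, then also $\|\phi\|_{L^2(I_i)}\le C2^{(i-j)(\tau+3/2)}\|\phi_0\|_{L^2}$. Here $C=C(\tau,D_2,A)$.
\end{lem}

\begin{proof}
Let $\rho=2D_{1+\tau}<1$, and choose $h\in(0,1]$ with $\rho_1:=\rho+2Ah<1$. The norm
\[
[f]=\sup_{a>0}\,a^{-\tau}\Big(\int_1^{1+h}|f(at)|^2\ud t\Big)^{1/2}
\]
is equivalent to $\sup_i2^{-i(\tau+1/2)}\|f\|_{L^2(I_i)}$, and $\int_0^x|f|\le C[f]x^{1+\tau}$. Put $\phi_n=(2K^*)^n\phi_0$. These functions vanish on $[0,2^j]$, and the positivity of $K^*$ gives
\begin{equation}\label{sup}
|\phi_n(x)|\le C\rho^n[\phi_0']\,x^{1+\tau}.
\end{equation}

By the observation above, the measures $k_y$, $a\le y\le(1+h)a$, are dominated by a measure $\nu_a$ with $\|\nu_a-k_a\|_{TV}\le Ah$. Thus $2\int z^{1+\tau}\nu_a(\mathrm dz)\le\rho_1$. For $y<y'$ in this interval,
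\[
|K^*\phi_n(y')-K^*\phi_n(y)|\le\int|\phi_n(y'z)-\phi_n(yz)|\,\nu_a(\mathrm dz)+\|k_{y'}-k_y\|_{TV}\sup_{[0,y]}|\phi_n| .
\]
By induction $\phi_{n+1}$ is locally absolutely continuous, and almost everywhere on the interval
\begin{equation}\label{der}
|\phi_{n+1}'(y)|\le2\int z|\phi_n'(yz)|\,\nu_a(\mathrm dz)+\frac{2A}{y}\sup_{[0,y]}|\phi_n| .
\end{equation}
Minkowski's inequality and \eqref{sup} give $[\phi_{n+1}']\le\rho_1[\phi_n']+C\rho^n[\phi_0']$. Hence $\phi=\sum_n\phi_n$ solves $\cL^*\phi=\phi_0$ and satisfies $[\phi']\le C[\phi_0']$. This is the first estimate.

In the same way, $|\phi_{n+1}(y)|\le2\int|\phi_n(yz)|\,\nu_a(\mathrm dz)$ gives $[\phi_{n+1}/x]\le\rho_1[\phi_n/x]$. This proves the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lip}]
Fix $0<\tau<(b-1)/2$. Then $1+\tau<(q-1)/2$, so \eqref{weak} applies to the functions $\phi$ of Lemma \ref{l:adj}.

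First take $\phi_0'=W\one_{I_j}$. Then $\|W\|^2_{L^2(I_j)}=\int u\phi_0=\int Y\phi'$, and so
\[
\|W\|_{L^2(I_j)}\le C\sum_{i\ge j}2^{(i-j)(\tau+1/2)}\|Y\|_{L^2(I_i)} .
\]
Since $\tau+1/2<b/2$, Young's inequality on $\Z$ gives $\|W\|_{L^2_b}\le C\|Y\|_{L^2_b}\le C\eps$.

Next let $j\ge0$ and $\phi_0\in H_0^1(I_j)$. By \eqref{weak},
\[
\Big|\int u\phi_0\Big|\le Ce_j\|\phi_0\|_{H^1},\qquad
e_j=\sum_{i\ge j}2^{(i-j)(\tau+3/2)}\big(\|\eta\|_{L^2(I_i)}+\|\zeta\|_{L^2(I_i)}\big).
\]
Since $\tau+3/2<q/2$, we have $\sum_{j\ge0}2^{jq}e_j^2\le C\eps^2$. By duality $u=f_1'+f_2$ on $I_j$, with $\|f_1\|_{L^2(I_j)}+\|f_2\|_{L^2(I_j)}\le Ce_j$. On each unit interval $(n,n+1)\subset I_j$ we apply \eqref{I3} with $V=f_1+\int_n^xf_2$, and we sum the squares. This gives
\[
\|u\|_{L^2(I_j)}\le C\big(e_j/\alpha+\alpha^s\|u^{(s)}\|_{L^2(I_j)}\big).
\]
Summing the squares with the weights $2^{jq}$ ends the proof.
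\end{proof}

\subsection{Self-similar kernels and their perturbations}

Assume $(\mathrm L_\delta)$ with $\delta>0$. As $y\to0$, $k_y$ converges in total variation to a symmetric probability measure $k_0$ with $\int z^2k_0(\mathrm dz)\le D_2$. We mark with an index $0$ the objects $K$, $\cL$, $Y$ associated with the self-similar kernel $k_0$. Thus
\[
Y_0(x)=W(x)-2\int W(x/z)\,k_0(\mathrm dz).
\]

\begin{prop}\label{p:ss}
Let $\theta=\delta/(q-2)\in(0,1)$. For every $u\in X$,
\begin{align}
\|u\|_{L^2}&\le C(s,D_2)\,\|Y_0\|_{L^2}^{\theta_*}\,\|u^{(s)}\|_{L^2}^{1-\theta_*},\label{ss1}\\
\|W\|_{L^2_\delta}&\le C(q,\delta,D_2)\,\|Y_0\|_{L^2}^{1-\theta}\,\|W\|_{L^2_{q-2}}^{\theta},\label{ss2}\\
\|Y-Y_0\|_{L^2}&\le C(A,\delta)\,\|W\|_{L^2_\delta}.\label{ss3}
\end{align}
\end{prop}

As in \cite{BDE} we use the Mellin symbol $m(z)=1-2\int t^zk_0(\mathrm dt)$. It is holomorphic for $\Re z>0$, and
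\begin{equation}\label{symb}
|m(z)|\le3\quad(\Re z>0),\qquad |m(z)|\ge1-2D_2\quad(\Re z\ge2).
\end{equation}
It may have zeros on the lines that we need, so we do not divide by it. We use instead the classical fact that the logarithm of a nonzero bounded holomorphic function on a half-plane is integrable for the Poisson kernel. This is enough for a three-lines inequality. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

\begin{lem}\label{l:three}
Let $F$ be holomorphic near the strip $a_0\le\Re z\le a_1$ and bounded on it. Put $F_\theta(\xi)=F((1-\theta)a_0+\theta a_1+i\xi)$. For $l=0,1$, let $\omega_l(\xi)$ be either the constant $1$ or, if $a_l>0$, the function $|m(a_l+i\xi)|$. Then for $0<\theta<1$ and $t\in\R$,
\[
\|\langle\xi\rangle^{\theta t}F_\theta\|_{L^2(\R)}\le C\,\|\omega_0F_0\|_{L^2(\R)}^{1-\theta}\,\|\langle\xi\rangle^t\omega_1F_1\|_{L^2(\R)}^{\theta},
\qquad C=C(a_0,a_1,\theta,t,D_2).
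\]
\end{lem}

\begin{proof}
Hirschman's lemma \cite{Hi}, which is the Poisson inequality for $\log|F|$ in a strip, states that
\[
\log|F_\theta|\le(1-\theta)\,P_0*\log|F_0|+\theta\,P_1*\log|F_1| .
\]
Here $P_0$ and $P_1$ are bounded, exponentially decaying probability densities that depend only on $a_1-a_0$ and $\theta$.

For $a>0$, the Poisson inequality in the half-plane $\Re z>a$, together with \eqref{symb}, gives
\[
\frac1\pi\int\frac{2}{4+(\xi-\xi')^2}\,\log\frac3{|m(a+i\xi')|}\ud\xi'\le\log\frac3{|m(a+2+i\xi)|}\le\log\frac3{1-2D_2}.
\]
The integrand is nonnegative and $P_l(\xi)\le C/(4+\xi^2)$. Hence $P_l*\log(1/\omega_l)\le C$ on $\R$. We also have $|\log\langle\cdot\rangle-P_1*\log\langle\cdot\rangle|\le C$. Adding these bounds and using Jensen's inequality, we get
\[
\langle\xi\rangle^{\theta t}|F_\theta|\le C\,\big(P_0*|\omega_0F_0|\big)^{1-\theta}\big(P_1*|\langle\cdot\rangle^t\omega_1F_1|\big)^{\theta}.
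\]
The inequalities of H\"older and Young finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ss}]
We have $\|Y_0\|_{L^2}\le3\|W\|_{L^2}$. By Hardy's inequality, all the norms in \eqref{ss1} and \eqref{ss2} are therefore continuous on $X$. So for these two inequalities we may take $u\in C_c^\infty([0,\infty))$.

Let $\hat f(z)=\int_0^\infty x^zf(x)\ud x$. Plancherel's formula reads $\int|\hat f(\frac{p-1}2+i\xi)|^2\ud\xi=2\pi\|f\|_{L^2_p}^2$. For $\Re z>0$ we have
\[
\widehat W(z-1)=\hat u(z)/z,\qquad \widehat{Y_0}(z-1)=m(z)\hat u(z)/z .
\]

The function $F(z)=\widehat{u^{(s)}}(z+s)$ is holomorphic for $\Re z>-s-1$ and bounded on closed vertical strips of this half-plane. For $\Re z>-1$, integration by parts gives
\[
F(z)=(-1)^s(z+1)\cdots(z+s)\,\hat u(z).
\]
Apply Lemma \ref{l:three} with $a_0=-s-\frac12$, $a_1=\frac12$, $t=-s-1$, $\omega_0=1$, $\omega_1=|m|$ and the parameter $\theta_*$. The intermediate line is $\Re z=-\frac12$, and $\theta_*t=-s$. The three norms in the lemma are equivalent, in order, to $\|u\|_{L^2}$, $\|u^{(s)}\|_{L^2}$ and $\|Y_0\|_{L^2}$. This proves \eqref{ss1}.

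For \eqref{ss2}, apply the lemma to $F(z)=\hat u(z)/z$ with $a_0=\frac12$, $a_1=\frac{q-1}2$, $t=0$, $\omega_0=|m|$, $\omega_1=1$ and the parameter $\theta$.

We turn to \eqref{ss3}. The measures $|k_y-k_0|$, $y\le2^{j+1}$, are dominated by a measure $\nu_j$ of mass at most $A\int_0^{2^{j+1}}\min(r,1)^\delta\ud r/r$. Thus $\nu=\sum_{j\in\Z}2^{-j\delta/2}\nu_j$ is a finite measure, and $|k_y-k_0|\le y^{\delta/2}\nu$ for all $y$. Let $f\in C_c^\infty(0,\infty)$, $\phi=\int_0^xf$ and $\Phi=(K^*-K_0^*)\phi$. As in \eqref{der},
\[
y^{-\delta/2}|\Phi'(y)|\le\int z|f(yz)|\,\nu(\mathrm dz)+\frac Ay\int_0^y|f| .
\]
By the inequalities of Minkowski and Hardy, the right-hand side has $L^2$ norm at most $C\|f\|_{L^2}$. Therefore
\[
\Big|\int(Y-Y_0)f\Big|=2\Big|\int u\Phi\Big|=2\Big|\int W\Phi'\Big|\le C\|W\|_{L^2_\delta}\|f\|_{L^2}.\qedhere
\]
\end{proof}

\section{The inverse problem and its regularization}\label{s:inv}

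We know $g$ and $\kappa$, and we are given $(\lambda_\eps,N_\eps)$ such that
\begin{equation}\label{noise}
|\lambda_\eps-\lambda|+\|N_\eps-N\|_{L^2_w}+\|g(N_\eps-N)\|_{L^2_w}\le\eps .
\end{equation}
Testing \eqref{inv} against $x$ gives $c=\lambda\int xN/\int gN$. Following \cite{DT}, we set $c_\eps=\lambda_\eps\int xN_\eps/\int gN_\eps$. We define $H_\eps$ as the first component of the triple $(v,\eta,\zeta)\in X\times L^2_w\times L^2_w$ that minimizes
\begin{equation}\label{tik}
\eps^2\|v\|_X^2+\|\eta\|_{L^2_w}^2+\|\zeta\|^2_{L^2_w}
\quad\text{subject to}\quad
\cL v+c_\eps(gN_\eps)'+\lambda_\eps N_\eps=\eta'+\zeta .
\end{equation}
The constraint, understood in $\mathcal D'(0,\infty)$, defines a closed affine subspace. It contains the triple $(0,c_\eps gN_\eps,\lambda_\eps N_\eps)$, so the minimizer exists and is unique. This is Tikhonov regularization with the residual measured in a weighted $H^{-1}$ norm. The parameter $\eps^2$, and its use together with a conditional stability estimate, go back to Cheng and Yamamoto \cite{CY}; see also \cite{EH}.

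\begin{theor}\label{th:main}
Consider a model with $H=BN\in X$, and data satisfying \eqref{noise} with $\eps\le\eps_0$. Then $|c_\eps-c|\le C\eps$, and the following estimates hold.
\begin{enumerate}
\item[(a)] For every kernel,
\begin{align*}
\|H_\eps-H\|_{L^1(x^r\ud x)}&\le C\eps^{\theta_*}&&\text{for }1<r<(q-1)/2,\\
\|H_\eps-H\|_{L^2_p}&\le C\eps^{\theta_1(p)}&&\text{for }0\le p\le q-1,
\end{align*}
with an extra factor $|\log\eps|^{1/2}$ in the second bound when $p=2\vartheta$.
\item[(b)] Under $(\mathrm L_0)$,
\begin{align*}
\|H_\eps-H\|_{L^2_p}&\le C\eps^{\theta_*}&&\text{for }\theta_*<p\le q,\\
\|H_\eps-H\|_{L^2_p}&\le C\eps^{\theta}&&\text{for }0\le p\le\theta_*\text{ and every }\theta<\tfrac{2s+p}{2s+3}.
\end{align*}
\item[(c)] Under $(\mathrm L_\delta)$ with $\delta>0$, and in particular for every self-similar kernel,
\[
\|H_\eps-H\|_{L^2((1+x)^q\ud x)}\le C\eps^{s/(s+1)}.
\]
\item[(d)] If $3<p\le q$ and $2K$ has norm $\Lambda<1$ on $L^2_p$, then $\|H_\eps-H\|_{L^2_p}\le C\eps^{\theta_*}$.
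\end{enumerate}
The constants $\eps_0$ and $C$ depend on the exponents and on upper bounds for $c$, $\lambda$, $\|H\|_X$, $\|N\|_{L^2_w}$, $\|gN\|_{L^2_w}$, $1/\int gN$ and $1/(1-2D_2)$. They depend on the kernel otherwise only through $A$, $\delta$ or $\Lambda$.
\end{theor}

\begin{Rmq}
Put $B_\eps=H_\eps/N_\eps$ where $N_\eps\ne0$, and $B_\eps=0$ elsewhere. Then $|B_\eps-B||N_\eps|\le|H_\eps-H|+B|N_\eps-N|$. So if $x^pB^2\le C(1+x)^q$, each bound in $L^2_p$ also holds for $\|B_\eps-B\|_{L^2(x^pN_\eps^2\ud x)}$, the quantity estimated in \cite[Theorem 2.2]{DT}.
\end{Rmq}

\begin{Rmq}
The coercivity condition of \cite[Proposition 2.1]{DT} implies that $2K$ has norm less than $1$ on $L^2_p$. This forces $p>3$. Indeed, let $u=\one_{(1/2,1)}$. The measures $x(2K)^nu$ all have the same mass, and the mean of $-\log x$ under them is $O(n)$. Half of that mass therefore lies in $(e^{-Cn},1)$, which gives $\|(2K)^nu\|_{L^2_p}\ge C^{-1}n^{-1/2}$ for $p\le3$. Thus (d), with $s=1$ and $q=p$, gives the rate $\eps^{1/2}$ for all the kernels of \cite{DT}.
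\end{Rmq}

\begin{Rmq}
Part (c) does not follow from a bound on $\cL^{-1}$ in $L^2$. For $k_y=t\delta_{1/2}+(1-t)\ud z$ with $t=2^{-3/2}$, the symbol is $1-t2^{1-z}-2(1-t)/(z+1)$. It is not bounded away from zero on the line $\Re z=-\frac12$, so $\cL$ has no bounded inverse on $L^2$.
\end{Rmq}

\begin{proof}[Proof of Theorem \ref{th:main}]
The bound on $c_\eps$ follows from $L^2_w\subset L^1((1+x)\ud x)$. The triple $(H,\ c_\eps gN_\eps-cgN,\ \lambda_\eps N_\eps-\lambda N)$ satisfies the constraint in \eqref{tik}, so the minimum is at most $C\eps^2$. Subtracting the two constraints, we see that
\[
u:=(H_\eps-H)/C\in\cE(\eps)
\]
for a suitable constant $C$. It remains to estimate $u$.

\medskip\noindent\emph{(a)} The $L^1$ bound follows by summing $2^{j(r-1)}M_j$ over $j\in\Z$ in Proposition \ref{p:mass}.

For the $L^2$ bound, let $\mu=\eps^{\theta_*}$, and let $a\le1$ be the least power of $2$ with $a^{s+3/2}\ge\mu$. Proposition \ref{p:mass}, \eqref{I4} and \eqref{I2} give
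\[
\|u\|_{L^2(0,2a)}\le Ca^s,\qquad
\|u\|_{L^2(I_j)}\le
\begin{cases}
C\mu^\vartheta2^{-j\vartheta}&\text{if }a\le2^j\le1,\\
C\mu^\vartheta2^{j(\vartheta-q)/2}&\text{if }j\ge0 .
\end{cases}
\]
Here we used that $2^{-3j/2}\mu\le2^{-j\vartheta}\mu^\vartheta$ when $2^{j(s+3/2)}\ge\mu$. Since $p+\vartheta<q$, we obtain
\[
\|u\|_{L^2_p}^2\le Ca^{2s+p}+C\mu^{2\vartheta}\sum_{a\le2^j\le1}2^{j(p-2\vartheta)} .
\]
The last term is $O(\mu^{2\vartheta})$ if $p>2\vartheta$, and $O(\mu^{2\vartheta}|\log\eps|)$ if $p=2\vartheta$. If $p<2\vartheta$ it is $O(a^{2s+p})$, because $(\mu/a)^\vartheta\le a^s$. Finally $a^{s+p/2}\le C\mu^{(2s+p)/(2s+3)}$.

\medskip\noindent\emph{(b)} Proposition \ref{p:lip} controls the region $x>1$. Let $1<b\le q-2$ and $\eps_j=\eps2^{-jb/2}$. The same proposition gives $\|W\|_{L^2(I_j)}\le C\eps_j$. Let $a\le1$ be the least power of $2$ with $a^{s+1+b/2}\ge\eps$. For $2^j\ge a$ we may use \eqref{I3} on $I_j$ with the parameter $\eps_j^{1/(s+1)}\le2^j$, which gives $\|u\|_{L^2(I_j)}\le C\eps_j^{\theta_*}$. Then \eqref{I4} gives $\|u\|_{L^2(0,2a)}\le Ca^s$. Hence
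\[
\int_0^1x^pu^2\le Ca^{2s+p}+C\eps^{2\theta_*}\sum_{a\le2^j\le1}2^{j(p-b\theta_*)} .
\]
Note that $a^{s+b\theta_*/2}\asymp\eps^{\theta_*}$. If $p>\theta_*$, we choose $b$ with $b\theta_*<p$, and the right-hand side is $O(\eps^{2\theta_*})$. If $p\le\theta_*$, it is $O(a^{2s+p})=O(\eps^{2(2s+p)/(2s+2+b)})$, and we take $b$ close to $1$.

\medskip\noindent\emph{(c)} We know that $\|Y\|_{L^2}\le C\eps$ and $\|W\|_{L^2_{q-2}}\le C\eps$, by Lemma \ref{l:weak} and Proposition \ref{p:lip}. So \eqref{ss3} and \eqref{ss2} give
\[
\|Y_0\|_{L^2}\le C\eps+C\eps^\theta\|Y_0\|_{L^2}^{1-\theta},\qquad \theta=\delta/(q-2).
\]
As $\|Y_0\|_{L^2}$ is finite, it is at most $C\eps$. By \eqref{ss1}, $\|u\|_{L^2}\le C\eps^{\theta_*}$. Proposition \ref{p:lip} supplies the weight at infinity.

\medskip\noindent\emph{(d)} Here $\cL u\in L^2_p$. We test the equation with $x^pu\,\chi(x/R)$ and let $R\to\infty$. Using Hardy's inequality $\|u\|_{L^2_{p-2}}\le C\|u'\|_{L^2_p}$, we get
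\[
(1-\Lambda)\|u\|_{L^2_p}^2\le\int\big(\zeta x^pu-\eta\,(x^pu)'\big)\le C\eps\big(\|u\|_{L^2_p}+\|u'\|_{L^2_p}\big).
\]
On each half-line $(t,\infty)$ we have $\|u'\|^2_{L^2}\le C\|u\|_{L^2}^{2-2/s}\|u^{(s)}\|_{L^2}^{2/s}$. Integrating against $pt^{p-1}\ud t$ and using H\"older's inequality gives the same bound in $L^2_p$. Since $\|u\|_X\le1$, we conclude that $\|u\|^2_{L^2_p}\le C\eps\|u\|_{L^2_p}^{1-1/s}$, which is the claim.
\end{proof}

\section{Optimality of the rates}\label{s:opt}

\begin{Def}
Two models are \emph{$\eps$-close} if they have the same $c$, $g$, $\kappa$ and $\lambda$, and their profiles satisfy $\|N_+-N_-\|_{L^2_w}+\|g(N_+-N_-)\|_{L^2_w}\le\eps$.
\end{Def}

The data $(\lambda,N_+)$ then satisfy \eqref{noise} for both models. So, in any norm, every reconstruction method makes an error of at least $\frac12\|H_+-H_-\|$ on one of them.

Throughout this section we fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $|\varphi|\le1$ and $\int\varphi=\int x\varphi=0$. We often use that $\int\cL u=-\int u$.

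\subsection{A lower bound for every kernel}

No kernel allows an exponent larger than $\theta_*$, even on a compact interval. The only extra hypothesis is a slight strengthening of $x^\gamma/g\in L^2(0,1)$.

\begin{theor}\label{th:every}
Consider a model with $H\in X$ and $x^{\tau\gamma}/g\in L^2(0,1)$ for some $\tau\in(0,1)$. Let $I=[a,b]$, $0<a<b$, be an interval on which $H>0$. For every small $\eps$ there is an $\eps$-close model, with division rate $\tilde B$, such that
\[
B/3\le\tilde B\le3B,\qquad\|\tilde H-H\|_X\le1,\qquad\|\tilde H-H\|_{L^1(I)}\ge C^{-1}\eps^{\theta_*}.
\]
\end{theor}

\begin{proof}
Let $E(x)=\exp\int_1^x\lambda/(cg)$, an increasing function. Let $\mu=\one_I+2K\one_I$, a finite measure on $(0,b]$. Put $F(x)=\mu((0,x])/\mu((0,b])$, so that $F(x)\le Cx^\gamma$. For a large integer $n$, let $x_0=0$ and
\[
x_i=\min\{x:\ F(x)^{1-\tau}\ge i/n\},\qquad 1\le i\le n .
\]
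Then $x_n=b$. By the concavity of $t\mapsto t^{1-\tau}$,
\begin{equation}\label{cell}
\mu((x_i,x])\le CF(x)^\tau/n\le Cx^{\tau\gamma}/n\qquad\text{for }x_i\le x<x_{i+1}.
\end{equation}

Cut $I$ into $2n$ equal intervals, and let $\varphi_l$ be $\varphi$ transported affinely to the $l$-th one. Consider $u=C_1^{-1}n^{-s}\sum_lt_l\varphi_l$ with $t\in[-1,1]^{2n}$, where the constant $C_1$ ensures $\|u\|_X\le1$. The $n$ linear conditions
\[
\int_{(0,x_i]}E\ud(\cL u)=0,\qquad1\le i\le n,
\]
define a nonempty polytope in the cube. We take for $t$ an extreme point of it. At least $n$ of its coordinates equal $\pm1$, so $\|u\|_{L^1(I)}\ge C^{-1}n^{-s}$.

Define $v$ by
\[
cgv(x)=-\frac1{E(x)}\int_{(0,x]}E\ud(\cL u).
\]
Then $c(gv)'+\lambda v=-\cL u$, $gv(0)=0$, and $v=0$ on $[b,\infty)$. Integrating gives $\lambda\int v=\int u=0$. Since $|\cL u|\le Cn^{-s}\mu$, the linear conditions and \eqref{cell} give $|gv|\le Cn^{-s-1}x^{\tau\gamma}$. Hence
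\[
\|v\|_{L^2_w}+\|gv\|_{L^2_w}\le Cn^{-s-1}.
\]

It remains to compare $v$ with $N$. Let $Q=cgNE$ and $G(x)=\exp\int_0^xB/(cg)$, which is bounded on $(0,b]$. Equation \eqref{eig} reads $(GQ)'=2GE\,KH\ge0$. Since $H$ is continuous, it is bounded below by a positive constant near $I$. It follows that $Q\ge C^{-1}$ on $I$, and that $Q(x)\ge C^{-1}\int_{(0,x]}E\ud(K\one_I)$ on $(0,b]$. Thus $Q(x)\ge C^{-1}\int_{(0,x]}E\ud\mu$ on $(0,b]$, which gives $|v|\le Cn^{-s}N$.

For large $n$ we therefore have $|v|\le N/2$ and $|u|\le H/2$. Set $\tilde B=(H+u)/(N+v)$ where $N>0$, and $\tilde B=B$ elsewhere. Then $B/3\le\tilde B\le3B$, so $(c,g,\kappa,\tilde B)$ is a model. Its eigenpair is $(\lambda,N+v)$, and $\tilde H=H+u$. We conclude by taking $n\asymp\eps^{-1/(s+1)}$.
\end{proof}

\subsection{Kernels that force slower rates}

\begin{theor}\label{th:worst}
Let $g(x)=x$, $c=1$ and $p\ge0$. For every small $\eps$, each of the following inequalities holds for some pair of $\eps$-close models. The quantities listed at the end of Theorem \ref{th:main} stay bounded as $\eps\to0$.
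\begin{enumerate}
\item[(i)] $\|H_+-H_-\|_{L^2_p}\ge C^{-1}\eps^{\theta_1(p)}$.
\item[(ii)] $\|H_+-H_-\|_{L^1(x^r\ud x)}\ge C^{-1}\eps^{\theta_*}|\log\eps|$ for $0\le r\le1$.
\item[(iii)] $\|H_+-H_-\|_{L^2_p}\ge C^{-1}\eps^{(2s+p)/(2s+3)}$, with a kernel that satisfies $(\mathrm L_0)$ with $A=7$.
\end{enumerate}
In (i) the kernel can be taken independent of $\eps$ and $p$, at the cost of a factor $|\log\eps|^{-2s-1}$. In (iii) it can be taken independent of $\eps$ and $p$ along a sequence $\eps\to0$, at the cost of a factor $\eps^{o(1)}$.
\end{theor}

Together with Theorem \ref{th:every}, this shows that no exponent in Theorem \ref{th:main} can be increased.

We choose $g(x)=x$ because \eqref{inv} then integrates to a mass flux, as is classical for self-similar fragmentation profiles \cite{EMR}. For a function $f$, put
\begin{equation}\label{flux}
N_f(x)=\frac1{x^2}\int_{(x,\infty)}y\,(\cL f)(\mathrm dy)=\frac2{x^2}\int_x^\infty f(y)\int_{(0,x]}z\,\kappa(\mathrm dz,y)\ud y .
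\end{equation}
Then $(xN_f)'+N_f=-\cL f$, and $N_f\ge0$ if $f\ge0$.

\begin{lem}\label{l:pair}
Assume that $\kappa((0,x],y)\le6x/y$ for all $x$ and $y$, and that $\kappa(\cdot,y)$ is uniform for $y\ge6$. Let $u\in C_c^\infty(0,6)$, with $\int u=0$ and $\|u\|_X$ less than a small absolute constant. Then there are two $C\|N_u\|_{L^\infty}$-close models with $g(x)=x$ and $c=\lambda=1$, such that $|H_+-H_-|\ge|u|$. The quantities listed in Theorem \ref{th:main} are bounded in terms of $s$ and $q$.
\end{lem}

\begin{proof}
By symmetry $k_y([\frac1{24},\frac{23}{24}])\ge\frac12$, so \eqref{A1} holds uniformly. We may take $\gamma=1$.

If $s\ge2$, then $|u|\le\|u\|_Xx^{3/2}$, so $|u|\le\frac12xe^{-x}$. In this case we set $H_\pm=xe^{-x}\pm u$ and $Z=1$. If $s=1$, then $|u|\le\|u\|_X\sqrt x$, and we set $H_\pm=(xe^{-x}+|u|\pm u)/Z$ with $Z=1+\int|u|\le2$. In both cases $H_\pm>0$, $\int H_\pm=1$ and $\|H_\pm\|_X\le C$.

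Let $N_\pm=N_{H_\pm}$. By \eqref{flux},
\[
Z^{-1}e^{-\max(x,6)}\le N_\pm(x)\le12\int_0^\infty\frac{H_\pm(y)}y\ud y\le C,
\]
and the first inequality is an equality for $x\ge6$. Integrating the equation for $N_\pm$ gives $\int N_\pm=\int H_\pm=1$. The rates $B_\pm=H_\pm/N_\pm$ satisfy $0<B_\pm\le C\sqrt x$ on $(0,6)$ and $B_\pm=x$ on $[6,\infty)$. They therefore define models, with eigenpairs $(1,N_\pm)$. Finally $H_+-H_-=2u/Z$, and $N_+-N_-=2N_u/Z$ vanishes on $[6,\infty)$.
\end{proof}

The kernels below act in three steps. They turn a fast oscillation, almost invisible in the data, into a bump. They carry this bump to small sizes by equal division. They then absorb it by uniform division.

The last step uses the operator
\[
Uf(x)=f(x)+\frac2{x^2}\int_x^\infty yf(y)\ud y ,
\]
which commutes with dilations. Let $f$ be smooth and supported in a compact interval of $(0,\infty)$ on which $\kappa(\cdot,y)$ is uniform, and let $\int yf=0$. Then
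\begin{equation}\label{U}
Uf\text{ is supported in the same interval},\qquad\cL Uf=f,\qquad\|f\|_{L^1}\le3\|Uf\|_{L^1}.
\end{equation}
Indeed, $V=x^{-2}\int_x^\infty yf$ is supported in that interval and $Uf=-xV'$. Hence $KUf=\int_x^\infty Uf(y)\ud y/y=V$, and $\cL Uf=Uf-2V=f$.

\begin{proof}[Proof of Theorem \ref{th:worst}]
\emph{The construction.} Take an interval $I=(a,a+d)\subset(1,2)$, a length $0<\ell\le d$, and integers $n\ge1$ and $J\ge0$. Put
\[
b=\frac1\ell\one_{(a,a+\ell)},\qquad h(x)=\frac1\ell\varphi\Big(\frac{x-a}\ell\Big),\qquad
\sigma(y)=\sum_{i=0}^{n-1}\varphi\Big(\frac{n(y-a-4)}d-i\Big).
\]
For $y\in I+4$, let $\kappa(\cdot,y)$ have the density
\[
\tfrac12\big[b(x)+b(y-x)\big]+\tfrac12\sigma(y)\big[h(x)+h(y-x)\big].
\]
This is a symmetric probability density, because $|h|\le b$, $|\sigma|\le1$ and $\int h=0$. For $y\in2^{-j}I$ with $0\le j<J$, let $\kappa(\cdot,y)=\delta_{y/2}$. For all other $y$, let $\kappa(\cdot,y)$ be uniform. This kernel satisfies the hypotheses of Lemma \ref{l:pair}.

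Write $(f_1\star f_2)(x)=\int f_1(y)f_2(y-x)\ud y$, and set
\[
R=\sigma^2\star h,\qquad h_j(x)=\Big(\int\sigma^2\Big)\,4^jh(2^jx),\qquad\text{where }\int\sigma^2=d\|\varphi\|_{L^2}^2 .
\]
Then $R\in C_c^\infty(3,5)$ and $\int xR=0$. Since $\int\sigma=0$, we have
\[
2K\sigma=\sigma\star b+h_0+R,\qquad 2Kh_j=h_{j+1}\quad(0\le j<J).
\]
By \eqref{U}, the function
\[
v=\sigma+UR+\sum_{0\le j<J}h_j+Uh_J\qquad\text{satisfies}\qquad\cL v=\sigma-\sigma\star b .
\]
Thus $\cL v=f'$, where $f$ is supported in $[3,6]$, $|f|\le2/n$ and $\int f=0$. Hence $\int v=0$, and \eqref{flux} gives $\|N_v\|_{L^\infty}\le C/n$.

The terms of $v$ have disjoint supports. We have $\|h\|_{H^s}\le C\ell^{-s-1/2}$ and $\|R\|_{H^s}\le d\|h\|_{H^s}$. By \eqref{U} for the uniform kernel and the Cauchy--Schwarz inequality, $\|Uh\|_{L^2}\ge C^{-1}\ell^{-1/2}$. By scaling,
\begin{equation}\label{norms}
\|v\|_X\le C\Big(\frac{n^s}{d^s}+\frac{d\,2^{J(s+3/2)}}{\ell^{s+1/2}}\Big),\qquad
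\|v\|_{L^2_p}\ge\|Uh_J\|_{L^2_p}\ge\frac{d\,2^{J(3-p)/2}}{C\,\ell^{1/2}} .
\end{equation}

\medskip\noindent\emph{Proof of (i) and (ii).} We use two choices of parameters:
\[
J=0,\quad\ell=d\,n^{-\vartheta},\qquad\text{or}\qquad 2^J\asymp n^{2s/(2s+3)},\quad\ell=d .
\]
In both cases $\|v\|_X\le C(n/d)^s$. So Lemma \ref{l:pair} applies to $u=C_1^{-1}(d/n)^sv$ for a large constant $C_1$, and $\|N_u\|_{L^\infty}\le Cn^{-s-1}$. By \eqref{norms}, the two choices give respectively
\begin{equation}\label{two}
\|u\|_{L^2_p}\ge C^{-1}d^{s+1/2}\,n^{-s\vartheta},\qquad
\|u\|_{L^2_p}\ge C^{-1}d^{s+1/2}\,n^{-s(2s+p)/(2s+3)} .
\end{equation}
Taking $d=1$ and $n\asymp\eps^{-1/(s+1)}$ proves (i). With the second choice, each of the $J\asymp|\log\eps|$ functions $h_j$ has norm at least $C^{-1}$ in $L^1(x^r\ud x)$ for $0\le r\le1$. This proves (ii).

To obtain a single kernel, we perform both constructions for every $n=2^i$, $i\ge1$, on pairwise disjoint intervals $I\subset(1,2)$ of length $d=1/(4i^2)$. This is possible because $\sum_i1/(2i^2)<1$. All the sets $I+4$ and $2^{-j}I$ are then disjoint from each other and from $(3,5)$. So the prescriptions are compatible, and we take the uniform law elsewhere. Each $\cL v$ is unchanged, since it involves $\kappa(\cdot,y)$ only for $y$ in the support of $v$. The factor $d^{s+1/2}$ in \eqref{two} is of order $|\log\eps|^{-2s-1}$.

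\medskip\noindent\emph{Proof of (iii).} Let $I=(1,\frac32)$ and $\ell=d=\frac12$, and keep the functions $h_j$. Given a set $\mathcal J$ of positive integers, define $\chi$ as follows. It is $0$ on $[2,\infty)$ and on $2^{-j}I$ for $j\in\mathcal J$. It is $1$ on $2^{-j}I$ for the other $j\ge0$. In the gaps it is interpolated linearly in $\log y$. The kernel
\[
k_y=\chi(y)\,\delta_{1/2}+(1-\chi(y))\ud z
\]
satisfies the hypotheses of Lemma \ref{l:pair}, and $(\mathrm L_0)$ with $A=2/\log\frac43<7$.

Take $\mathcal J=\{J\}$ and $v=\sum_{0\le j<J}h_j+Uh_J$. Then $\cL v=h_0$, so $\int v=0$ and $\|N_v\|_{L^\infty}\le C$. Lemma \ref{l:pair} applies to $u=C_1^{-1}2^{-J(s+3/2)}v$, and
\[
\|N_u\|_{L^\infty}\le C2^{-J(s+3/2)},\qquad\|u\|_{L^2_p}\ge C^{-1}2^{-J(s+p/2)} .
\]
Choosing $2^{-J(s+3/2)}\asymp\eps$ proves (iii).

For a single kernel, take $\mathcal J=\{i!:\ i\ge1\}$. For large $i$, let $J'=(i-1)!$, $J=i!$ and $v=\sum_{J'<j<J}h_j+Uh_J$. Then $\cL v=h_{J'+1}$. The only change is an extra factor $4^{J'}=2^{o(J)}$ in the bound on $N_u$.
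\end{proof}

\section{Conclusion}

The division rate can be recovered with a H\"older rate, down to size zero, for every kernel allowed by the standing assumptions. Under $(\mathrm L_\delta)$ with $\delta>0$, the optimal rate is the one for differentiating noisy data once, even when $\cL$ has no bounded inverse on $L^2$. Slower rates come from the dependence of the kernel on the size of the mother, and Theorems \ref{th:main}, \ref{th:every} and \ref{th:worst} give their exact exponents.

Two borderline questions remain. We have not decided whether the logarithm at $p=2\vartheta$ in Theorem \ref{th:main}(a) is needed, nor whether the limiting exponent in Theorem \ref{th:main}(b) is attained for $p\le\theta_*$. We have also treated only deterministic noise and a known integer smoothness, and we have not tested the estimator numerically.

\end{document}
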